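# Zero-measure Cantor spectrum for continuum subshift operators without ergodic theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** Damanik, Fillman and Gorodetski proved that aperiodic, irreducible continuum Schrödinger operators over a subshift satisfying Boshernitzan's condition have Cantor spectrum of zero Lebesgue measure. We give a short proof from textbook facts about Weyl functions. We cut the line into long blocks of boundedly many types. At almost every energy, the Jacobi matrix that matches solutions across the cuts becomes diagonally dominant. The proof works under weaker hypotheses, which cover all minimal subshifts of linear complexity.

## 1. Introduction

Let $\mathcal A$ be a finite alphabet, $T$ the shift, and $\Omega\subset\mathcal A^{\mathbb Z}$ a minimal subshift. A word is *legal* if it occurs in $\Omega$, and $p(n)$ is the number of legal words of length $n$. For each $a\in\mathcal A$ fix $\ell_a>0$ and a real $f_a\in L^2(0,\ell_a)$. For $\omega\in\Omega$, let $V_\omega$ be the concatenation of the pieces $f_{\omega_n}$, with $f_{\omega_0}$ starting at $0$, and let
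$$H_\omega=-\frac{d^2}{dx^2}+V_\omega\quad\text{in }L^2(\mathbb R).$$

The potentials are *aperiodic* if no $V_\omega$ is periodic. In that case $\Omega$ contains no periodic sequence. They are *irreducible* if, for some $\ell>0$, the restriction of a concatenation of pieces to $[0,\ell)$ determines its first letter. *Boshernitzan's condition* asks for an ergodic probability measure $\mu$ on $\Omega$ such that
$$\limsup_{n\to\infty}\ n\min\{\mu([w]): w\text{ legal of length }n\}>0,\tag{B}$$
where $[w]$ is the cylinder set of $w$. A *Cantor set* is a closed subset of $\mathbb R$ with empty interior and no isolated points.

**Theorem 1** ([DFG, Corollary 5.5]). *Suppose $\Omega$ is minimal and satisfies* (B), *and the potentials are aperiodic and irreducible. Then $\Sigma=\sigma(H_\omega)$ is independent of $\omega$ and is a Cantor set of Lebesgue measure zero.*

### Previous proofs

The proof in [DFG] studies the set $\mathcal Z$ on which the Lyapunov exponent vanishes. It combines three substantial results.

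1. The Klassert–Lenz–Stollmann theorem [KLS] excludes absolutely continuous spectrum. It rests on Remling's theorem [R], and through it on the value distribution theory of Breimesser and Pearson [BP].
2. Kotani theory, applied to a suspension flow, then gives $|\mathcal Z|=0$.
3. The Damanik–Lenz uniform multiplicative ergodic theorem [DL], proved with the avalanche principle, gives uniform hyperbolicity off $\mathcal Z$. Hence $\Sigma\subset\mathcal Z$.

Lenz, Seifert and Stollmann [LSS] treat measure-valued potentials by this scheme. The recent work of Band and Sofer on metric graphs [BaS] also combines Kotani theory with uniformity of cocycles. I know of no earlier proof of Theorem 1 that avoids these tools. In the discrete setting, uniformity is also known for certain subshifts without (B); see [GLNS].

### What is new

The proof below invokes none of the results 1–3. It uses no Lyapunov exponent and no ergodic theorem. The part of result 1 that we need is proved directly in Lemma 3. Results 2 and 3 are replaced by the following observation: when Weyl functions have real boundary values, their finite-interval approximations converge almost everywhere *on the real axis* along a subsequence, and this decouples long blocks.

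Condition (B) serves only to verify a finite rank property:

> **(R)** There is $K$ such that, for every $N$, some $\omega\in\Omega$ is a concatenation of words from a set of at most $K$ words, each of length at least $N$.

We therefore obtain a stronger statement, which to my knowledge is new.

**Theorem 2.** *The conclusion of Theorem 1 holds if $\Omega$ is minimal, the potentials are aperiodic, and either* (R) *holds or $\liminf p(n)/n<\infty$.*

Condition (B) implies $\liminf p(n)/n<\infty$, because $p(n)\min_w\mu([w])\le1$. The converse fails. Indeed, (B) forces unique ergodicity [Bo], whereas the codings of Keane's minimal, non-uniquely ergodic interval exchanges [Ke] have linear complexity. For comparison, discrete operators can have spectrum of positive measure when $p(n)=O(n^{1+\varepsilon})$ [Z].

Section 2 lists the classical facts we use. Section 3 proves both theorems for irreducible potentials, and so contains the whole proof of Theorem 1. Section 4 removes irreducibility. We do not address the identity $\Sigma=\mathcal Z$ or the separate results of [DFG] on Hausdorff dimension in the Fibonacci case.

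## 2. Classical facts

**Boundary values** (see [G]). A *Herglotz function* is a holomorphic map $F$ of the upper half-plane $\mathbb C_+$ into itself. It has finite boundary values $F(E)=F(E+i0)$ for almost every real $E$. They are nonzero almost everywhere, and their restriction to any set of positive measure determines $F$.

A bounded holomorphic function on $\mathbb C_+$ is the Poisson integral of its boundary values. An element of
$$\mathcal H=L^2\big(\mathbb R,(1+E^2)^{-1}dE\big)$$
is determined by its Poisson integral.

**The Cayley transform.** The map $\gamma(h)=(h-i)/(h+i)$ sends $\mathbb C_+$ onto the unit disc and satisfies
$$\gamma(-\bar h)=\overline{\gamma(h)},\qquad |\gamma(h)-\gamma(h')|\le d(h,h').\tag{1}$$
Here $d$ is the hyperbolic distance on $\mathbb C_+$, which is invariant under the Möbius action of $SL(2,\mathbb R)$.

**Weyl theory** (see [T, Chapter 9]). Our potentials $V$ are uniformly locally square integrable. Hence both ends are limit point, $C_c^\infty(\mathbb R)$ is a core, and the operator domain consists of all $u\in L^2$ with $u,u'$ locally absolutely continuous and $-u''+Vu\in L^2$.

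For $z\in\mathbb C_+$, let $u$ range over the nonzero solutions of $-u''+Vu=zu$. They satisfy
$$\big(\operatorname{Im}(u'\bar u)\big)'=-(\operatorname{Im}z)\,|u|^2.\tag{2}$$
For $r>0$, the *Weyl discs* are
$$D_\pm(r,z)=\{\pm u'(0)/u(0):\ \pm\operatorname{Im}(u'\bar u)(\pm r)\ge0\}\subset\mathbb C_+ .$$
They depend only on $V$ between $0$ and $\pm r$. As $r\to\infty$, they decrease to the points $m_\pm(z)=\pm\psi_\pm'(0)/\psi_\pm(0)$, where $\psi_\pm$ is the solution that is square integrable at $\pm\infty$. The *Weyl functions* $m_\pm$ are Herglotz.

We use a superscript $\omega$ when $V=V_\omega$. If $\omega^k\to\omega$ in $\Omega$, then $V_{\omega^k}=V_\omega$ on any given bounded interval for large $k$. Consequently,
$$\omega^k\to\omega,\quad r_k\to\infty,\quad \zeta_k\in D_\pm^{\omega^k}(r_k,z)\quad\Longrightarrow\quad \zeta_k\to m_\pm^\omega(z).\tag{3}$$

**Borg–Marchenko uniqueness** (see [T, Chapter 9], or [Be] for a two-page proof). The function $m_+$ determines $V$ almost everywhere on $(0,\infty)$.

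## 3. The proof

In this section $\Omega$ is minimal and the potentials are aperiodic and irreducible.

### 3.1. The spectrum is constant and has no isolated points

Let $\omega,\eta\in\Omega$ and $E\in\sigma(H_\omega)$. Choose compactly supported unit vectors $\varphi_k$ with $(H_\omega-E)\varphi_k\to0$. By minimality, every bounded portion of $V_\omega$ recurs arbitrarily far out in $V_\eta$. So suitable translates of the $\varphi_k$ have disjoint supports and form a Weyl sequence for $H_\eta$. Thus $\sigma(H_\omega)\subset\sigma_{\rm ess}(H_\eta)$.

It follows that $\Sigma$ is independent of $\omega$ and equals the essential spectrum. An isolated point would be an eigenvalue of infinite multiplicity, which is impossible for a second-order equation. It remains to prove $|\Sigma|=0$.

### 3.2. Boundedly many long blocks

Call a legal word *special* if it has at least two legal one-letter extensions to the right. There are special words of every length $n$. Otherwise any $n$ consecutive letters would determine the next, and $\Omega$ would contain a periodic sequence. Cutting at special words is a standard device; compare [F, DDMP].

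**Lemma 1.** *If $\liminf p(n)/n<\infty$, in particular if* (B) *holds, then* (R) *holds.*

*Proof.* There is an integer $b$ with $p(n+1)-p(n)\le b$ for infinitely many $n$. For these $n$ there are at most $b$ special words of length $n$. Given $N$, choose such an $n\ge N$ so large that no legal word of length $n$ has a period less than $N$. This is possible by compactness, as $\Omega$ contains no periodic sequence.

Fix $\omega$, and mark $t\in\mathbb Z$ if $\omega_{t-n}\cdots\omega_{t-1}$ is special. By minimality, the marks form a bi-infinite increasing sequence $(t_j)$. Consider the word $\omega_{t_j}\cdots\omega_{t_{j+b}-1}$.

Two of the marks $t_j,\dots,t_{j+b}$ are preceded by the same special word. By the choice of $n$ they are at least $N$ apart, so our word has length at least $N$.

At an unmarked position, the letter is forced by the previous $n$ letters. So our word is determined by the special word preceding $t_j$ and the letters at $t_j,\dots,t_{j+b-1}$. Cutting $\omega$ at every $b$-th mark gives (R) with $K=b|\mathcal A|^b$. ∎

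### 3.3. Convergence on the real axis

**Lemma 2.** *Let $F_k,F$ be Herglotz functions with $F_k\to F$ pointwise on $\mathbb C_+$.*

(a) *The boundary values satisfy $\gamma\circ F_k\to\gamma\circ F$ weakly in $\mathcal H$.*

(b) *If $F(E)$ is real almost everywhere, then $F_k(E)\to F(E)$ almost everywhere along a subsequence.*

*Proof.* The functions $\gamma\circ F_k$ are bounded by $1$. Every weak limit point has the same Poisson integral as $\gamma\circ F$, which gives (a).

In case (b), $|\gamma\circ F_k|\le1=|\gamma\circ F|$ almost everywhere. Hence
$$\|\gamma\circ F_k-\gamma\circ F\|^2\le2\|\gamma\circ F\|^2-2\operatorname{Re}\langle\gamma\circ F_k,\gamma\circ F\rangle\to0 .$$
Take an almost everywhere convergent subsequence and apply $\gamma^{-1}$. ∎

### 3.4. The Weyl functions are real almost everywhere

The next statement is known [KLS], and (4) below is a case of Remling's theorem [R]. The comparison with a fixed initial value $h$ is an idea of Breimesser and Pearson [BP], and the last step is Kotani's [Ko]. Here Lemma 2(a) replaces value distribution theory; compare the treatment of power series in [BrS].

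**Lemma 3.** *For every $\omega\in\Omega$, both $m_+^\omega(E)$ and $m_-^\omega(E)$ are real for almost every $E$.*

*Proof.* Suppose that $m_+^\omega(E)\in\mathbb C_+$ on a set $S$ of positive measure. We claim that, for every $\eta\in\Omega$,
$$m_+^\eta(E)=-\overline{m_-^\eta(E)}\quad\text{for almost every }E\in S.\tag{4}$$

By minimality, choose $n_k\to+\infty$ with $\omega^k:=T^{n_k}\omega\to\eta$. Then $V_{\omega^k}=V_\omega(x_k+\cdot)$ with $x_k\to\infty$. Let $M_k(z)$ be the Möbius map that takes $u'(0)/u(0)$ to $u'(x_k)/u(x_k)$ for solutions of $-u''+V_\omega u=zu$. Its matrix is entire in $z$ and lies in $SL(2,\mathbb R)$ for real $z$.

Fix $h\in\mathbb C_+$ and set
$$F_k(z)=M_k(z)\,m_+^\omega(z)=m_+^{\omega^k}(z),\qquad G_k(z)=-\big(M_k(z)\,\bar h\big).$$
We have $F_k(z)\in D_+^{\omega^k}(x_k,z)$. Since $\operatorname{Im}\bar h<0$, we also have $G_k(z)\in D_-^{\omega^k}(x_k,z)$. So both functions are Herglotz, and (3) gives $F_k\to m_+^\eta$ and $G_k\to m_-^\eta$ on $\mathbb C_+$.

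For $E\in S$ we have $G_k(E)=-\overline{M_k(E)h}$. By (1),
$$\Big|\gamma(F_k(E))-\overline{\gamma(G_k(E))}\Big|\le d\big(M_k(E)m_+^\omega(E),\,M_k(E)h\big)=d\big(m_+^\omega(E),h\big).$$
The right side does not depend on $k$. The functions obeying this bound almost everywhere on $S$ form a closed convex, hence weakly closed, subset of $\mathcal H$. Lemma 2(a) therefore gives
$$\Big|\gamma(m_+^\eta(E))-\overline{\gamma(m_-^\eta(E))}\Big|\le d\big(m_+^\omega(E),h\big)\quad\text{for almost every }E\in S.$$
Taking the infimum over $h$ in a countable dense subset of $\mathbb C_+$ proves (4).

So far we have used only minimality. Hence, by the reflection $x\mapsto-x$, (4) also holds if instead $m_-^\omega(E)\in\mathbb C_+$ on $S$.

Special words of every length exist, so by compactness there are $\eta,\eta'\in\Omega$ that agree at all negative positions and have $\eta_0\ne\eta_0'$. Then $m_-^\eta=m_-^{\eta'}$. By (4), $m_+^\eta=m_+^{\eta'}$ almost everywhere on $S$, and hence on $\mathbb C_+$. By Borg–Marchenko uniqueness, $V_\eta=V_{\eta'}$ on $(0,\infty)$. This contradicts irreducibility. ∎

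### 3.5. Gluing blocks

Place the potential of a word $w$ on an interval $[0,L]$. Let $c,s$ be the solutions at energy $z$ with $c(0)=s'(0)=1$ and $c'(0)=s(0)=0$. Define
$$\alpha_w=-\frac{c(L)}{s(L)},\qquad \tilde\alpha_w=-\frac{c'(L)}{s'(L)},\qquad \beta_w=-\frac{s'(L)}{s(L)},\qquad \tau_w=\frac1{s(L)} .$$
The denominators are entire in $z$, and by (2) they do not vanish on $\mathbb C_+$. From now on we exclude the countably many real energies at which a denominator vanishes for some word.

The Wronskian identity $cs'-c's=1$ gives
$$\tau_w^2=\beta_w(\alpha_w-\tilde\alpha_w).\tag{5}$$
It also shows that every solution on $[0,L]$ satisfies
$$u'(0)=\alpha_wu(0)+\tau_wu(L),\qquad -u'(L)=\tau_wu(0)+\beta_wu(L).\tag{6}$$

The next lemma uses the reduction to a Jacobi matrix familiar from Kronig–Penney models.

**Lemma 4.** *Let $\omega\in\Omega$ be a concatenation of words from a finite set $\mathcal W$. If $E$ is real and*
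$$\min_{v,w\in\mathcal W}|\alpha_w(E)+\beta_v(E)|>2\max_{w\in\mathcal W}|\tau_w(E)|,\tag{7}$$
*then $E\notin\Sigma$.*

*Proof.* Let the $j$-th word $w_j$ occupy $[x_j,x_{j+1}]$, and let $g\in L^2(\mathbb R)$. On each block, solve $-u_0''+(V_\omega-E)u_0=g$ with zero boundary values. This is possible because $s(L)\neq0$. There are finitely many block types, so $u_0\in L^2(\mathbb R)$ and the jumps $q_j=u_0'(x_j+)-u_0'(x_j-)$ form a sequence $q\in\ell^2(\mathbb Z)$.

For $y\in\ell^2(\mathbb Z)$, let $u_y\in L^2(\mathbb R)$ solve the homogeneous equation on each block, with $u_y(x_j)=y_j$. By (6), the jump of $u_y'$ at $x_j$ is
$$(Jy)_j=\tau_{w_{j-1}}y_{j-1}+(\alpha_{w_j}+\beta_{w_{j-1}})\,y_j+\tau_{w_j}y_{j+1}.$$
By (7) and a Neumann series, $J$ is invertible on $\ell^2(\mathbb Z)$.

Take $y=-J^{-1}q$. Then $u=u_0+u_y$ has a continuous derivative, lies in the domain of $H_\omega$, and satisfies $(H_\omega-E)u=g$. So the self-adjoint operator $H_\omega-E$ is onto, and hence invertible. ∎

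### 3.6. The spectrum has measure zero

By Lemma 1 we may assume (R). For each $k$, let $\mathcal W_k=\{w_{k,1},\dots,w_{k,K}\}$ be a set of legal words given by (R) with $N=k$, listed with repetitions if necessary.

Choose $\xi^{k,i}\in\Omega$ in which $w_{k,i}$ starts at position $0$, and $\eta^{k,i}\in\Omega$ in which it ends at position $-1$. After passing to a subsequence, $\xi^{k,i}\to\xi^i$ and $\eta^{k,i}\to\eta^i$ for each $i\le K$.

For $z\in\mathbb C_+$, the numbers $\alpha_w$ and $\tilde\alpha_w$ are the values of $u'(0)/u(0)$ for solutions with $u(L)=0$ and $u'(L)=0$, respectively. Likewise, $\beta_w=-u'(L)/u(L)$ for a solution with $u(0)=0$. All three lie in the corresponding Weyl discs. So they are Herglotz functions of $z$, and (3) gives
$$\alpha_{w_{k,i}}\to m_+^{\xi^i},\qquad \tilde\alpha_{w_{k,i}}\to m_+^{\xi^i},\qquad \beta_{w_{k,i}}\to m_-^{\eta^i}\qquad\text{on }\mathbb C_+ .$$

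By Lemmas 3 and 2(b), along a further subsequence these $3K$ limits also hold at almost every real $E$. By (5),
$$\max_{w\in\mathcal W_k}|\tau_w(E)|\to0\quad\text{for almost every }E.$$
On the other hand, each $m_+^{\xi^i}+m_-^{\eta^j}$ is Herglotz and so has nonzero boundary values almost everywhere. Therefore
$$\min_{v,w\in\mathcal W_k}|\alpha_w(E)+\beta_v(E)|\to\min_{i,j\le K}\big|m_+^{\xi^i}(E)+m_-^{\eta^j}(E)\big|>0\quad\text{for almost every }E.$$
Thus almost every $E$ satisfies (7) for some $\mathcal W_k$, and Lemma 4 gives $|\Sigma|=0$.

Together with §3.1, this proves Theorem 1, and Theorem 2 for irreducible potentials. ∎

## 4. Removing irreducibility

Irreducibility was used only in the last paragraph of the proof of Lemma 3. Let
$$X=\{V_\eta(t+\cdot):\eta\in\Omega,\ t\in\mathbb R\}.$$
This set is compact in $L^2_{\rm loc}$, being a continuous image of $\Omega\times[0,\max_a\ell_a]$.

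Under translation, $m_+$ and $-m_-$ are transformed by the same Möbius map, which is real at real energies. So (4) extends to every potential in $X$. The proof of Lemma 3 therefore goes through with the following pair in place of $V_\eta,V_{\eta'}$, and Theorem 2 follows.

**Lemma 5.** *If $\Omega$ is minimal and the potentials are aperiodic, then there are two elements of $X$ that agree on $(-\infty,0)$ but not on $(0,\infty)$.*

*Proof.* All equalities of potentials are meant almost everywhere. Fix $V=V_\omega$. Choose a legal word whose potential $g$, placed on $[0,L]$, is not constant, and let
$$P=\{t\in\mathbb R: V(t+\cdot)=g\text{ on }[0,L]\}.$$
An integrable function on $[0,L]$ with arbitrarily small periods is constant. Hence distinct points of $P$ are at least some $\delta>0$ apart. By minimality, $P$ is a bi-infinite increasing sequence $(t_j)$ whose gaps are at most some $R$.

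Put $Y_j=V(t_j+\cdot)|_{[0,R+L]}$. The $Y_j$ take finitely many values. Indeed, each window $[t_j,t_j+R+L]$ lies within the potential of a word of bounded length, and each such word contains only finitely many copies of $g$.

Moreover, $Y_j$ determines $t_{j+1}-t_j$, which is the first positive position of $g$ in $Y_j$. It therefore determines the portion of $V$ between $t_j$ and $t_{j+1}$. Since $V$ is not periodic, neither is $(Y_j)$.

A bi-infinite sequence over a finite set is periodic if, for some $k$, any $k$ consecutive terms determine the next. So for every $k$ there are $i,j$ with
$$Y_{i-r}=Y_{j-r}\quad(1\le r\le k),\qquad Y_i\ne Y_j .$$
The potentials $V(t_i+\cdot)$ and $V(t_j+\cdot)$ agree on $[-k\delta,0]$. Their restrictions to $[0,R+L]$ are distinct members of a fixed finite set. A subsequential limit of these pairs as $k\to\infty$ is the required pair. ∎
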